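\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fP}{\mathfrak P}
\newcommand{\e}{\mathbf{e}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fl}[1]{\left\lfloor#1\right\rfloor}

\title[Denominators of Bernoulli polynomials]{A short proof of Kellner's
conjecture on the denominators of Bernoulli polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fP_n$ be the product of the primes $p$ for which the base $p$ digits
of $n$ add up to at least $p$. Bordell\`es, Luca, Moree and Shparlinski
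settled a conjecture of Kellner by finding an asymptotic formula for the
number of prime factors of $\fP_n$ above $\sqrt n$. We give a short proof
of this formula, with the same error term, and of the companion formula
for the product of these factors. The prime number theorem is the only
substantial result that we quote. All the cancellation comes from the
second derivative test, whose proof is included.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Write $s_p(n)$ for the sum of the digits of a positive integer $n$ in the
prime base $p$, and put
\[
\fP_n=\prod_{p:\ s_p(n)\ge p}p,
\qquad
\fP_n^+=\prod_{p>\sqrt n:\ s_p(n)\ge p}p.
\]
Kellner and Sondow~\cite{KeSo} identified $\fP_n$ as the denominator of
$B_n(X)-B_n(0)$, where $B_n(X)$ is the $n$th Bernoulli polynomial.
Computations led Kellner to a prediction for the number $\omega(\fP_n^+)$
of its large prime factors.

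\begin{conj}[Kellner~{\cite[Conjecture~2]{Kel}}]\label{conj:K}
For some constant $\kappa>1$ one has
$\omega(\fP_n^+)\sim\kappa\sqrt n/\log n$ as $n\to\infty$.
\end{conj}

This was proved, with $\kappa=2$ and a strong error term, by Bordell\`es,
Luca, Moree and Shparlinski~\cite{BLMS}; see also the earlier note of
Bordell\`es~\cite{Bor}. Both papers combine Vaaler's trigonometric
approximation~\cite{Vaal} with an estimate of Granville and
Ramar\'e~\cite[Theorem~9]{GR} for sums of $\Lambda(m)e^{2\pi ix/m}$. That
estimate carries the main difficulty, and it rests on van der Corput
bounds of higher order.

Ma and Wu~\cite{MW} later treated the closely related problem of counting
the primes among the numbers $\fl{x/m}$. Their argument is brief because
it quotes a bound of Liu, Wu and Yang~\cite[Proposition~4.1]{LWY}. The
proof of that bound uses Vaaler's approximation, Vaughan's identity, sums
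in three variables, a spacing lemma of Fouvry and Iwaniec, and exponent
pairs.

Our aim is to show that Kellner's problem needs much less, and to give
the whole argument, starting from the prime number theorem.

\subsection{Notation}

The letter $p$ is reserved for primes. As usual, $\mu$, $\Lambda$ and
$\tau$ are the M\"obius, von Mangoldt and divisor functions, and $*$ is
Dirichlet convolution. We set
\[
\e(u)=e^{2\pi iu},\qquad \psi(u)=u-\fl u-\tfrac12,\qquad
\rE_1(x)=\int_x^\infty\frac{e^{-v}}{v}\dd v,
\]
and, for $c>0$,
\[
\delta_c(x)=\exp\bigl(-c(\log x)^{3/5}(\log\log x)^{-1/5}\bigr).
\]
The constants implied by $O$, $\ll$ and $\asymp$ are absolute unless we
indicate otherwise. A factor $x^{o(1)}$ is one that is
$O_\varepsilon(x^\varepsilon)$ for every $\varepsilon>0$, uniformly in
all other parameters. Throughout, $n$ is sufficiently large.

We use the prime number theorem in the form due to Vinogradov and Korobov
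(see~\cite[Corollary~8.30]{IK}): there is an absolute constant $c>0$ such
that, for large $u$,
\begin{equation}\label{eq:PNT}
\vartheta(u)=\sum_{p\le u}\log p=u+O\bigl(u\,\delta_c(u)\bigr).
\end{equation}

\subsection{Results}

We prove the following statement, which consists of Theorems~1.5 and~1.7
of~\cite{BLMS}.

\begin{theorem}\label{thm:main}
With the constant $c$ of~\eqref{eq:PNT}, we have
\begin{align*}
\omega(\fP_n^+)&=n\,\rE_1(\log\sqrt n)
   +O\bigl(\sqrt n\,\delta_c(\sqrt n)\bigr),\\
\log\fP_n^+&=\sqrt n+O\bigl(\sqrt n\,\delta_c(\sqrt n)\bigr).
\end{align*}
\end{theorem}

Expanding $\rE_1$ by repeated integration by parts gives the next result.

\begin{cor}
For each fixed integer $N\ge1$,
\[
\omega(\fP_n^+)=\sqrt n\sum_{j=1}^N\frac{(-1)^{j-1}2^j(j-1)!}{(\log n)^j}
+O_N\left(\frac{\sqrt n}{(\log n)^{N+1}}\right).
\]
Thus Conjecture~\ref{conj:K} holds with $\kappa=2$.
\end{cor}

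Both formulas of Theorem~\ref{thm:main} come from one comparison, whose
proof does not use~\eqref{eq:PNT}. It says that the primes $p>\sqrt n$
divide $\fP_n$ with frequency $n/p^2$.

\begin{theorem}\label{thm:comp}
Uniformly for $t\ge\sqrt n$,
\[
\#\{p>t:\ p\mid\fP_n\}=\sum_{p>t}\frac n{p^2}
+O\bigl(n^{17/35+o(1)}\bigr).
\]
\end{theorem}

Any exponent below $1/2$ would serve here. We have not optimised it, and
the heavier method of~\cite{LWY} can be expected to give $9/19$. The
results of~\cite{BLMS} on small prime factors, on the largest prime
factor and on consecutive values of $\fP_n$ are separate matters, which
we do not revisit.

\subsection{Underlying techniques}

As in~\cite{Bor,BLMS}, we start from an identity of Kellner~\cite{Kel},
which leads to exponential sums over primes $p$ near $\sqrt n$ with
phases $hn/p$ and $h(n-1)/(p-1)$. Vaughan's identity~\cite{Vau} turns
these into bilinear sums. The second derivative test just fails on the
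bilinear sums, but it succeeds once the shorter variable is cut into
small blocks.

Cutting a variable before applying Cauchy's inequality is a known device.
Heath-Brown~\cite{HB} used it for Piatetski-Shapiro primes, and it
appears, together with shifted reciprocal phases,
in~\cite[Proposition~3.1]{LWY}, which is the earlier work closest to
ours. None of our individual tools is new. The simplification comes from
the following choices.

\begin{itemize}
\item We treat each frequency $h$ separately and take the blocks to be
plain intervals, of length equal to the cutoff in Vaughan's identity. No
higher derivative test, spacing lemma or separation of variables is then
needed.
\item The resulting bound covers both phases and holds for every $h$.
Hence the Fourier series need not be truncated, and a moving average of
$\psi$ replaces Vaaler's approximation.
\item The primes far above $\sqrt n$ are removed by a telescoping sum.
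\end{itemize}

\section{Proof of Theorem~\ref{thm:comp}}

\subsection{Tools}

We need two classical lemmas. The first is van der Corput's second
derivative test, which we prove by the usual argument of Kusmin and
Landau; compare~\cite[Chapter~2]{GK}.

\begin{lemma}\label{lem:vdC}
Let $K\ge1$ and $\lambda>0$. Suppose that $f$ is a real $C^2$ function
with $|f''|\asymp\lambda$ on an interval $J$ of length at most $K$. Then
\[
\sum_{k\in J}\e(f(k))\ll K\lambda^{1/2}+\lambda^{-1/2}.
\]
\end{lemma}

\begin{proof}
We may assume that $\lambda<1/4$, as the bound is trivial otherwise. Drop
the last term of the sum and put $g(k)=f(k+1)-f(k)$. The sequence $g(k)$
is monotone, with steps of size $\asymp\lambda$, so it meets
$O(K\lambda+1)$ intervals $[r,r+1)$ with $r\in\mathbb Z$. It suffices to
show that each of them contributes $O(\lambda^{-1/2})$.

Fix $r$. Only $O(\lambda^{-1/2})$ of the values $g(k)$ are within
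$\lambda^{1/2}$ of $r$ or $r+1$. The other $k$ with $g(k)\in[r,r+1)$ are
consecutive, and for them
\[
\e(f(k))=-\frac{1+i\cot\pi g(k)}{2}\,\bigl(\e(f(k+1))-\e(f(k))\bigr).
\]
Along these $k$ the cotangent is monotone and is $O(\lambda^{-1/2})$, so
partial summation finishes the proof.
\end{proof}

The second lemma is a form of the Erd\H os--Tur\'an inequality, obtained
by a standard smoothing.

\begin{lemma}\label{lem:psi}
For all real $u_1,\dots,u_N$ and $H\ge1$,
\[
\sum_{j=1}^N\psi(u_j)\ll\frac NH+
\sum_{h=1}^\infty\min\left(\frac1h,\frac H{h^2}\right)
\left|\sum_{j=1}^N\e(hu_j)\right|.
\]
\end{lemma}

\begin{proof}
Let $\Psi(u)=H\int_0^{1/H}\psi(u+v)\dd v$. Since $\psi(u+v)\le\psi(u)+v$
for $v\ge0$, we have
\[
\Psi(u)-1/H\le\psi(u)\le\Psi(u-1/H)+1/H.
\]
The function $\Psi$ is continuous and periodic with mean zero. For
$h\ne0$ its $h$th Fourier coefficient is
\[
-\frac H{2\pi ih}\int_0^{1/H}\e(hv)\dd v
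\ll\min\left(\frac1{|h|},\frac H{h^2}\right).
\]
So $\Psi$ is the sum of its absolutely convergent Fourier series. Insert
this series in both bounds for $\psi(u_j)$ and sum over $j$.
\end{proof}

\subsection{An exponential sum over primes}

In this subsection $M$ is large, $I$ is any subinterval of $(M,2M]$,
$\alpha$ is any positive number, and $\eta\in\{0,1\}$. We put
\[
\phi(t)=\frac{\alpha M^2}{t-\eta},\qquad
A=\alpha^{1/2}+\alpha^{-1/2}\ge2,\qquad U=M^{1/6}.
\]
For real $k,l>0$ with $kl\in I$, differentiation gives
\begin{align}
\frac{\partial^2}{\partial k^2}\phi(kl)
&=\frac{2\alpha M^2l^2}{(kl-\eta)^3}\asymp\frac{\alpha l^2}M,
\label{eq:d2}\\
-\frac{\partial}{\partial l}\frac{\partial^2}{\partial k^2}\phi(kl)
&=\frac{2\alpha M^2l(kl+2\eta)}{(kl-\eta)^4}\asymp\frac{\alpha l}M.
\label{eq:d3}
\end{align}

\begin{lemma}\label{lem:bil}
For all complex numbers $a_k$, $b_l$ of modulus at most $1$,
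\[
\sum_{U<l\le2\sqrt M}\ \sum_{k:\ kl\in I}a_kb_l\,\e(\phi(kl))
\ll AM^{11/12}\log M.
\]
\end{lemma}

\begin{proof}
Set $b_l=0$ for $l>2\sqrt M$. Cut the range of $l$ into blocks
$(L,L+U]$, where $L=jU\le2\sqrt M$ and $j=1,2,\dots$. Let $T_j$ be the
contribution of the $j$th block, and put $K=M/L$, so that $K\ge U^3/2$.
Only $k\le2K$ occur in $T_j$. By Cauchy's inequality,
\[
|T_j|^2\le2K\sum_{L<l_1,l_2\le L+U}
\left|\sum_{k:\ kl_1,\,kl_2\in I}\e\bigl(\phi(kl_1)-\phi(kl_2)\bigr)\right|.
\]
The inner sum runs over an interval of length at most $K$, so it is
$O(K)$ when $l_1=l_2$. Otherwise let $d=|l_1-l_2|$, so that $1\le d\le U$.
By~\eqref{eq:d3} and the mean value theorem, the second derivative of the
phase in $k$ has size $\asymp\alpha dL/M=\alpha d/K$ on this interval.
Lemma~\ref{lem:vdC} then bounds the inner sum by a constant times
\[
(\alpha dK)^{1/2}+\bigl(K/(\alpha d)\bigr)^{1/2}\le A(UK)^{1/2}.
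\]
Since $U^3\le2K$, it follows that
\[
|T_j|^2\ll K\bigl(UK+AU^2(UK)^{1/2}\bigr)\ll AUK^2.
\]
Hence $T_j\ll AU^{1/2}K=AM^{11/12}/j$, and we sum over $j$.
\end{proof}

\begin{remark}
Without the blocks, $d$ would typically be as large as $L$. In the
critical case $K\asymp L\asymp\sqrt M$ and $\alpha\asymp1$, the second
derivative $\alpha d/K$ would then have size $1$, and
Lemma~\ref{lem:vdC} would save nothing.
\end{remark}

\begin{lemma}\label{lem:primes}
We have
\[
\sum_{p\in I}\e(\phi(p))\ll AM^{11/12+o(1)}.
\]
\end{lemma}

\begin{proof}
There are only $M^{1/2+o(1)}$ higher prime powers up to $2M$. By partial
summation it is therefore enough to prove the same bound, for every $I$,
for the sum $\sum_{m\in I}\Lambda(m)\e(\phi(m))$.

Let $\mu_U$ and $\Lambda_U$ agree with $\mu$ and $\Lambda$ on $[1,U]$ and
vanish elsewhere. Put $a=(\mu-\mu_U)*1$ and $b=\Lambda-\Lambda_U$.
Multiplying out $a*b$, and using M\"obius inversion and $1*\Lambda=\log$,
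we obtain Vaughan's identity
\[
\Lambda=\Lambda_U+\mu_U*\log-(\mu_U*\Lambda_U)*1+a*b.
\]
The first term vanishes on $I$.

The functions $\mu_U$ and $\mu_U*\Lambda_U$ are supported on $l\le U^2$,
and both are $O(\log M)$, since $\sum_{d\mid l}\Lambda(d)=\log l$. For
each such $l$, Lemma~\ref{lem:vdC} and~\eqref{eq:d2} give
\[
\sum_{k:\ kl\in I}\e(\phi(kl))
\ll(\alpha M)^{1/2}+(M/\alpha)^{1/2}/l\le AM^{1/2}.
\]
As $I$ is arbitrary, a weight $\log k$ can be inserted at the cost of a
factor $\log M$. So the second and third terms contribute
$O(AU^2M^{1/2}\log M)=O(AM^{5/6}\log M)$.

The last term contributes $\sum_{kl\in I}a(k)b(l)\e(\phi(kl))$. Both $a$
and $b$ vanish on $[1,U]$. Also $|a(k)|\le\tau(k)$ and
$|b(l)|\le\log l$, so all coefficients are at most $M^{o(1)}$. We apply
Lemma~\ref{lem:bil} to the part with $l\le\sqrt M$. In the remaining part
$k<2\sqrt M$, and we apply the lemma with the roles of $k$ and $l$
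exchanged. Each part is $O(AM^{11/12+o(1)})$.
\end{proof}

\subsection{First step}

Let $\chi(p)=1$ if $p\mid\fP_n$ and $\chi(p)=0$ otherwise. We must bound
\[
D(t)=\sum_{p>t}\left(\chi(p)-\frac n{p^2}\right)\qquad(t\ge\sqrt n).
\]
If $p>\sqrt n$, then $n$ has at most two digits in base $p$. Therefore
\[
\frac{n-1}{p-1}=\fl{\frac np}+\frac{s_p(n)-1}{p-1}
\qquad\text{and}\qquad 1\le s_p(n)\le2p-2.
\]
Taking integer parts, we recover Kellner's identity~\cite[Section~4]{Kel}
\begin{equation}\label{eq:chi}
\chi(p)=\fl{\frac{n-1}{p-1}}-\fl{\frac np}.
\end{equation}
By telescoping over all integers $m>t$,
\[
\sum_{p>t}\chi(p)\le\sum_{m>t}\left(\fl{\frac n{m-1}}-\fl{\frac nm}\right)
\le\frac n{\fl t}.
\]
Since also $\sum_{p>t}n/p^2\ll n/t$, we have
\begin{equation}\label{eq:tail}
D(t)\ll n/t.
\end{equation}

\subsection{Concluding the proof}

Put
\[
Y=n^{18/35},\qquad H=Y^2/n=n^{1/35}.
\]
For $t\ge Y$ the theorem follows from~\eqref{eq:tail}. It remains to
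estimate $D(t)-D(Y)$ for $\sqrt n\le t<Y$. We rewrite~\eqref{eq:chi} as
\[
\chi(p)-\frac n{p^2}=\psi\left(\frac np\right)
-\psi\left(\frac{n-1}{p-1}\right)-\frac{1-n/p^2}{p-1}.
\]
Summed over $t<p\le Y$, the last term gives $O(\log n)$. Thus
$D(t)-D(Y)$ is, up to $O(\log n)$, a signed sum of $O(\log n)$
expressions
\[
S=\sum_{p\in I}\psi\left(\frac{n-\eta}{p-\eta}\right),\qquad
\eta\in\{0,1\},\quad I\subseteq(M,2M],\quad\sqrt n\le M\le Y.
\]
Apply Lemma~\ref{lem:psi} to $S$. The $h$th exponential sum is that of
Lemma~\ref{lem:primes} with $\alpha=h(n-\eta)/M^2$. Here $\alpha\le h$
and $\alpha^{-1}\le2H$, so $A\ll(h+H)^{1/2}$. Consequently
\begin{align*}
S&\ll\frac YH+Y^{11/12+o(1)}
\sum_{h=1}^\infty\min\left(\frac1h,\frac H{h^2}\right)(h+H)^{1/2}\\
&\ll\frac YH+Y^{11/12+o(1)}H^{1/2}.
\end{align*}
Both $Y/H$ and $Y^{11/12}H^{1/2}$ equal $n^{17/35}$. This proves
Theorem~\ref{thm:comp}.\qed

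\section{Proof of Theorem~\ref{thm:main}}

\subsection{The error term}

Write $z=\sqrt n$. Partial summation gives
\[
\sum_{p>z}\left(\chi(p)-\frac n{p^2}\right)\log p
=D(z)\log z+\int_z^\infty\frac{D(t)}t\dd t.
\]
We bound $D(t)$ by Theorem~\ref{thm:comp} for $t\le n$ and
by~\eqref{eq:tail} for $t>n$. This yields the case $\nu=1$ of
\begin{equation}\label{eq:nu}
\sum_{p\mid\fP_n^+}(\log p)^\nu
=n\sum_{p>z}\frac{(\log p)^\nu}{p^2}+O\bigl(n^{17/35+o(1)}\bigr)
\qquad(\nu=0,1).
\end{equation}
The case $\nu=0$ is Theorem~\ref{thm:comp} with $t=z$.

\subsection{The main term}

Let $w(u)=u^{-2}(\log u)^{\nu-1}$, so that $w(u)\ll u^{-2}$ and
$w'(u)\ll u^{-3}$. The function $\delta_c(u)$ decreases for large $u$.
Hence~\eqref{eq:PNT} and integration by parts give
\[
\sum_{p>z}\frac{(\log p)^\nu}{p^2}=\int_z^\infty w(u)\dd\vartheta(u)
=\int_z^\infty w(u)\dd u+O\left(\frac{\delta_c(z)}z\right).
\]
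The last integral is $\rE_1(\log z)$ when $\nu=0$, by the substitution
$u=e^v$, and it is $1/z$ when $\nu=1$. We insert this
in~\eqref{eq:nu}. Since $n^{17/35+o(1)}\ll\sqrt n\,\delta_c(\sqrt n)$,
both formulas of Theorem~\ref{thm:main} follow.\qed

\begin{thebibliography}{99}

\bibitem{Bor} O. Bordell\`es, \emph{On a conjecture of B. C. Kellner},
preprint, 2017, arXiv:1705.06128.

\bibitem{BLMS} O. Bordell\`es, F. Luca, P. Moree and I. E. Shparlinski,
\emph{Denominators of Bernoulli polynomials}, Mathematika \textbf{64}
(2018), 519--541; arXiv:1706.09804.

\bibitem{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's method
of exponential sums}, London Math. Soc. Lecture Note Ser. 126, Cambridge
Univ. Press, 1991.

\bibitem{GR} A. Granville and O. Ramar\'e, \emph{Explicit bounds on
exponential sums and the scarcity of squarefree binomial coefficients},
Mathematika \textbf{43} (1996), 73--107.

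\bibitem{HB} D. R. Heath-Brown, \emph{The Pjatecki\u{\i}--\v{S}apiro prime
number theorem}, J. Number Theory \textbf{16} (1983), 242--266.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory},
Amer. Math. Soc. Colloq. Publ. 53, Amer. Math. Soc., 2004.

\bibitem{Kel} B. C. Kellner, \emph{On a product of certain primes},
J. Number Theory \textbf{179} (2017); arXiv:1705.04303.

\bibitem{KeSo} B. C. Kellner and J. Sondow, \emph{Power-sum denominators},
Amer. Math. Monthly \textbf{124} (2017), 695--709.

\bibitem{LWY} K. Liu, J. Wu and Z. Yang, \emph{A variant of the prime
number theorem}, arXiv:2105.10844.

\bibitem{MW} R. Ma and J. Wu, \emph{On the primes in floor function sets},
arXiv:2112.12426.

\bibitem{Vaal} J. D. Vaaler, \emph{Some extremal functions in Fourier
analysis}, Bull. Amer. Math. Soc. (N.S.) \textbf{12} (1985), 183--216.

\bibitem{Vau} R. C. Vaughan, \emph{An elementary method in prime number
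theory}, Acta Arith. \textbf{37} (1980), 111--115.

\end{thebibliography}

\end{document}
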